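\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dtw}{\mathsf{dtw}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\title{A Tight Directed Grid Theorem for\\Digraphs Excluding a Butterfly Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Demaine and Hajiaghayi [Combinatorica, 2008] proved that a graph excluding a fixed minor has a grid minor of order linear in its tree-width. We give a directed counterpart for digraphs excluding a fixed butterfly minor, with no assumption on the underlying graph. There is an absolute constant $c$ such that every digraph of directed tree-width at least $t^cn$ contains either the complete digraph $K_t$ as a butterfly minor, or a cycle of well-linked sets of width $n$ whose clusters admit no two crossing paths. We derive two bounds for digraphs excluding $K_t$. Directed tree-width $t^{O(1)}k$ forces a bramble of size $k$ and congestion two. Directed tree-width $t^{O(1)}k^2$ forces the segregated cylindrical grid of order $k$ as a butterfly minor. Both are optimal up to the factor depending on $t$: in contrast with the undirected case, the quadratic bound is necessary as soon as $t\ge8$. For the cylindrical grid with alternating paths we obtain the bound $t^{O(1)}k^4$. The proofs use neither a structure theorem nor an earlier grid theorem.
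\end{abstract}

\section{Introduction}

By the Grid Theorem of Robertson and Seymour~\cite{RS}, large tree-width forces a large grid minor. In general graphs a grid of order $k$ may require tree-width $\Omega(k^2\log k)$~\cite{RST}. Demaine and Hajiaghayi~\cite{DH} showed that tree-width $O(k)$ suffices once a fixed minor is excluded, and this linear relation is the structural basis of Bidimensionality. The hidden factor is now known to be polynomial in the size of the excluded minor~\cite{GSTW}.

Directed tree-width was introduced by Johnson et al.~\cite{JRST}. Kawarabayashi and Kreutzer proved that large directed tree-width forces a cylindrical grid as a butterfly minor, first when the underlying graph excludes a minor~\cite{KK14} and then in general~\cite{KK15}. Campos, Lopes, Maia, and Sau~\cite{CLMS} turned this theorem into an \textsf{FPT} algorithm, and ended their paper with the prospect of a Bidimensionality theory for digraphs. This leads to the question studied here: what is the directed analogue of the theorem of Demaine and Hajiaghayi?

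The general bounds have improved quickly. Hatzel et al.~\cite{HKMM} obtained an elementary one, Campos et al.~\cite{CILNS} a polynomial one, and Luo, Pan, and Zhao~\cite{LPZ} the bound $O(k^{92}\log^{15}k)$. For planar digraphs, Hatzel, Kawarabayashi, and Kreutzer~\cite{HKK} gave a bound of degree six, and a bound of $O(k^4\log^{12}k)$ has been announced by Schmidt and Kreutzer (see~\cite{CILNS}). Brambles of bounded congestion are a weaker obstruction that suffices for many routing problems~\cite{MPRS,CLNS}. In general digraphs such a bramble of size $k$ requires directed tree-width $k^{2-o(1)}$~\cite{GM,CLNS}. Routing structures of constant congestion are known, with polylogarithmic loss, when the underlying graph is planar~\cite{CEP} or excludes a minor~\cite{CSS}.

Excluding a butterfly minor is a much weaker assumption than excluding a minor in the underlying graph. For example, it allows all acyclic digraphs. The directed flat wall theorems~\cite{GKKK,HKKW} apply in this setting, but they start from a large wall that is already given.

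\medskip\noindent\textbf{Our approach, results, and techniques.}
Our first main contribution (Theorem~\ref{thm:ring}) is that a digraph excluding a butterfly minor contains an \emph{ordered ring} of width linear in its directed tree-width. This is a cycle of well-linked sets whose clusters behave as if they were drawn in a disc. The loss is polynomial in the size of the excluded digraph, and there is no logarithmic factor. A bramble of congestion two and linear size follows.

Our second main contribution (Theorem~\ref{thm:grid}) determines, up to a constant factor, the directed tree-width that forces a segregated cylindrical grid of order $k$ in digraphs excluding $K_t$. It is $\Theta(k^2)$ for every fixed $t\ge8$. In this grid the $k$ outward paths are followed by the $k$ inward paths. For the alternating grid used in~\cite{KK15,CLMS} our bounds do not meet: we prove $\Omega(k^2)$ and $O(k^4)$. This upper bound still improves on the announced planar bound, and it holds in every proper class closed under butterfly minors.

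Section~\ref{sec:prelim} contains the definitions and the formal statements. In Section~\ref{sec:tools} we show that two linkages that cannot be rerouted apart form a \emph{web}, and that a web contains a long \emph{channel} of proportional width. In Section~\ref{sec:web} we find a web of linear size; a descent through the scales at which paths can obstruct each other replaces the usual concurrent flow and its logarithmic loss. In Section~\ref{sec:close} we give a channel a return linkage that rarely meets it. In Section~\ref{sec:switch} we show that either paths can be exchanged throughout the channel, which produces $K_t$, or a wide part of it is ordered. Grids, brambles, and the lower bound are treated in Section~\ref{sec:grids}, and Section~\ref{sec:conc} lists what remains open.

Several ingredients come from earlier work. Minimal linkages, staircases, and the use of the Erd\H{o}s--Szekeres theorem on a return linkage go back to Reed et al.~\cite{RRST}. Cycles of well-linked sets are due to~\cite{HKMM}, and the analysis of a minimal return linkage follows the plan of~\cite{KK15,HKMM,LPZ}. From~\cite{LPZ} we take the ordering of linkages by a joint minimum-cost flow, the construction of a cluster from two windows, and Lemma~\ref{lem:model}(c).

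\section{Formal definitions and preliminaries}\label{sec:prelim}

\subsection{Digraphs and butterfly minors}

Paths, walks, and cycles are directed, and disjoint means vertex-disjoint. A \emph{linkage} is a set of disjoint paths. A set $X$ is \emph{linked to} a set $Y$ of the same size if there are $|X|$ disjoint paths from $X$ to $Y$. The \emph{density} of two linkages $\cP,\cQ$ is the fraction of pairs in $\cP\times\cQ$ that meet. A family of subdigraphs or walks has \emph{congestion} $c$ if each vertex lies in at most $c$ of them. By Menger's Theorem, the union of $n$ walks from $X$ to $Y$ with congestion $c$ contains at least $n/c$ disjoint paths from $X$ to $Y$.

A \emph{butterfly minor} is obtained from a subdigraph by repeatedly contracting an arc that is the only arc leaving its tail or the only arc entering its head. We write $K_t$ for the digraph on $t$ vertices with all $t(t-1)$ arcs, and call a digraph \emph{$K_t$-free} if $K_t$ is not one of its butterfly minors.

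Let $H$ be obtained from $K_t$ by replacing each vertex with a path on $2(t-1)$ vertices. The first $t-1$ of these receive one arc each, and the others send one arc each. Let $H''$ be obtained by subdividing every arc of $H$ twice.

\begin{lemma}\label{lem:model}
A digraph has $K_t$ as a butterfly minor if it contains one of the following.
\begin{enumerate}
\item[(a)] Disjoint paths $P_1,\dots,P_t$, each split into a first and a second part, and for all $i\ne j$ a path from the second part of $P_i$ to the first part of $P_j$. The latter paths are internally disjoint from each other and from all the $P_i$.
\item[(b)] Disjoint subdigraphs $X_v$ for $v\in V(H)$, and for each arc $uv$ a path from $X_u$ to $X_v$. These paths are internally disjoint from each other and from all the $X_v$, and inside $X_v$ the end of each entering path reaches the start of each leaving path.
\item[(c)] Vertices $r_v$ for $v\in V(H'')$, and for each arc $uv$ a walk from $r_u$ to $r_v$, such that arcs without a common end have disjoint walks.
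\end{enumerate}
\end{lemma}
\begin{proof}
In (a), contract the first parts, then the second parts, and then the arcs between them. In (b), each vertex of $H$ has in-degree one or out-degree one. So $X_v$ can be reduced to an out-tree or an in-tree and contracted. This gives $H$, and (a) applies.

In (c), for $v\in V(H)$ let $X_v$ be the union of the walks of the arcs of $H''$ at $v$. For an arc $uv$ of $H$, trim the walk of its middle arc to a path from $X_u$ to $X_v$. Its ends lie on the walks of the two adjacent arcs. Hence $r_u$ reaches its start in $X_u$, its end reaches $r_v$ in $X_v$, and (b) applies.
\end{proof}

\subsection{Directed tree-width and obstructions}

A set $T$ is \emph{well-linked} if any two disjoint subsets of $T$ of equal size are linked in both directions. A \emph{haven of order $k$} in $D$ assigns to each set $Z$ of fewer than $k$ vertices a strong component $\beta(Z)$ of $D-Z$, with $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$. We need only two facts about the directed tree-width $\dtw(D)$.

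\begin{proposition}[see \cite{JRST} and {\cite[Sections 2.3 and 4.1]{CLMS}}]\label{prop:dtw}
If $\dtw(D)\ge3w-1$, then $D$ has a well-linked set of size $w$. If $D$ has a haven of order $k$, then $\dtw(D)\ge k-1$.
\end{proposition}

By a \emph{bramble} we mean a family of pairwise intersecting strongly connected subdigraphs. Its \emph{size} is its number of members.

\begin{definition}[Cylindrical grids]
Take disjoint cycles $v_{i,1}v_{i,2}\cdots v_{i,2k}v_{i,1}$ for $1\le i\le k$. For each $j$, add either the \emph{outward} path $v_{1,j}\cdots v_{k,j}$ or the \emph{inward} path $v_{k,j}\cdots v_{1,j}$. The result is the \emph{segregated} cylindrical grid of order $k$ if the outward paths are those with $j\le k$. It is the \emph{alternating} cylindrical grid of order $k$ if they are those with $j$ odd.
\end{definition}

\subsection{Ordered rings and the main results}

A \emph{network of width $n$} is a digraph with $n$ \emph{inputs} and $n$ \emph{outputs}, together called its \emph{ports}. It is \emph{well-linked} if every set of inputs is linked to every equally large set of outputs. It is \emph{ordered} if the inputs and the outputs are numbered so that, for disjoint paths from input $i$ to output $j$ and from input $i'$ to output $j'$, we have $i<i'$ exactly when $j<j'$.

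\begin{definition}[Ordered ring]
An \emph{ordered ring of width $n$} consists of three ordered well-linked networks $N_1,N_2,N_3$ of width $n$ and a \emph{return linkage} of size $n$ from the outputs of $N_3$ to the inputs of $N_1$. For $i=1,2$, the outputs of $N_i$ are the inputs of $N_{i+1}$, with the same numbering. There are no other intersections. The return linkage need not preserve the order.
\end{definition}

\begin{theorem}[First main contribution]\label{thm:ring}
There is a constant $c$ such that, for all $t\ge4$ and $n\ge1$, every $K_t$-free digraph of directed tree-width at least $t^cn$ contains an ordered ring of width $n$. It also contains a bramble of size $n$ and congestion two.
\end{theorem}

\begin{theorem}[Second main contribution]\label{thm:grid}
There is a constant $c$ such that the following hold for all $t\ge4$ and $k\ge2$.
\begin{enumerate}
\item[(a)] Every $K_t$-free digraph of directed tree-width at least $t^ck^2$ has the segregated cylindrical grid of order $k$ as a butterfly minor.
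\item[(b)] Every $K_t$-free digraph of directed tree-width at least $t^ck^4$ has the alternating cylindrical grid of order $k$ as a butterfly minor.
\item[(c)] Some $K_8$-free digraph of directed tree-width at least $k^2/2-1$ has neither grid of order $3k+1$ as a butterfly minor.
\end{enumerate}
\end{theorem}

\subsection{Conventions and anchored linkages}

Until the end of Section~\ref{sec:switch}, $D$ is a $K_t$-free digraph with $t\ge4$, and $T$ is a well-linked set of size $w\ge t^C$, for a sufficiently great absolute constant $C$.

A number is \emph{bounded} if it is at most $t^{O(1)}$, and \emph{large} if it is at least $w/t^{O(1)}$. A set is large if its size is. In each lemma, the exponents hidden in the conclusion depend only on those in the hypothesis. The lemmas are nested only a constant number of times, so all exponents are absolute. The constant $C$ is fixed last, so large numbers exceed bounded ones. We ignore the rounding of large numbers.

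A vertex set $X$ is \emph{out-anchored} if it is linked to a subset of $T$, and \emph{in-anchored} if a subset of $T$ is linked to it. It is \emph{anchored} if it is both. A linkage is \emph{anchored} if its set of starts is in-anchored and its set of ends is out-anchored.

\begin{lemma}\label{lem:anchor}
(a) If $X$ is out-anchored, $Y$ is in-anchored, and $|X|,|Y|\ge n$, then there are at least $n/2$ disjoint paths from $X$ to $Y$.

(b) If one subpath, possibly a single vertex, is chosen from each of $n$ paths of an anchored linkage, then at least $n/4$ of these subpaths form an anchored linkage.
\end{lemma}
\begin{proof}
(a) Delete a set $Z$ with $|Z|<n/2$. More than $|Z|$ vertices of $T$ remain reachable from $X$, and more than $|Z|$ still reach $Y$. These two sets intersect or, by well-linkedness, are joined by a path avoiding $Z$. Now apply Menger's Theorem.

(b) The new starts are reached from $T$ by walks of congestion two, so half of them form an in-anchored set. Repeat the argument for the ends of the corresponding subpaths.
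\end{proof}

\section{Webs and channels}\label{sec:tools}

Disjoint vertex sets $W_1,\dots,W_q$ are \emph{windows} for a linkage $\cP$ if each path of $\cP$ meets their union in a subpath, possibly empty, and either all the paths visit them in nondecreasing order or all visit them in nonincreasing order. The $q|\cP|$ subpaths $P\cap W_j$, possibly empty, are the \emph{segments}.

\begin{definition}[Web]
A \emph{web} consists of a large linkage $\cP$ of at most $w$ \emph{lines}, a bounded number of windows for $\cP$, a large number $\mu$, and, inside each window, a linkage of at most $t^{O(1)}w$ \emph{crossers}. A segment is \emph{rich} if it meets at least $\mu$ crossers. If there are $\rho$ rich segments, the \emph{depth} of the web is $\rho/|\cP|$.

Let $\cR$ be a large linkage with the same windows. The \emph{exposure} of a path is the fraction of $\cR$ that it meets. The web is \emph{$\Lambda$-sparse to $\cR$} if its depth is at least $\Lambda$, the exposures of all segments of $\cP$ sum to at most $\rho/\Lambda$, and every crosser has exposure at most $1/\Lambda$.
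\end{definition}

\subsection{Rerouting linkages}

The \emph{load} of a vertex in a flow is the amount of flow entering it plus its supply.

\begin{lemma}\label{lem:levels}
Let $B$ be a subdigraph of a digraph $G$. Suppose that $G$ has a flow of value $r$ with prescribed supplies and demands and with all loads at most one. Then there is such a flow with acyclic support, integral if the supplies and demands are, and a function $\varphi:V(G)\to\mathbb R$ such that
\begin{enumerate}
\item[(i)] $\varphi$ is nondecreasing along the arcs of the support, and increasing along those not in $B$;
\item[(ii)] for every real $\theta$, a set $Z_\theta$ of at most $r$ vertices meets every path of $B$ from $\{\varphi\le\theta\}$ to $\{\varphi>\theta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give cost $c(uv)=0$ to the arcs of $B$ and cost $1$ to the others. Take a minimum-cost flow and cancel its cycles. By duality, there are a potential $\varphi$ and prices $p(v)\ge0$, positive only at vertices of load one, such that $\varphi(v)\le\varphi(u)+c(uv)+p(v)$ for all arcs $uv$, with equality on the support. This gives (i).

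Let $Z_\theta=\{v:\varphi(v)-p(v)\le\theta<\varphi(v)\}$. It contains the head of every arc of $B$ leaving $\{\varphi\le\theta\}$. Its vertices have load one, and a path in the support contains at most one of them. Hence $|Z_\theta|\le r$.
\end{proof}

Two linkages $\cP,\cQ$ are \emph{aligned} if there is a real function $\psi$ on their vertices that is nondecreasing along $\cP$ and nonincreasing along $\cQ$, and each level set of $\psi$ has a linear order that is followed by the paths of both linkages. We call these level sets \emph{classes}.

\begin{lemma}\label{lem:align}
Given $h$ linkages $\cP_i$ of size $n$, their union contains pairwise aligned linkages $\cP_i'$ of size at least $n/h$, where $\cP_i'$ goes from starts of $\cP_i$ to ends of $\cP_i$.
\end{lemma}
\begin{proof}
Consider flows $f_1,\dots,f_h$ in the union, where $f_i$ has unit supplies and demands at the starts and ends of $\cP_i$, and the total load of each vertex is at most $h$. Minimize the total flow on the arcs. Duality gives positive arc lengths $\ell$ and potentials $\varphi_i$ with $\varphi_i(v)-\varphi_i(u)\le\ell(uv)$, with equality on the support of $f_i$. Choose $\cP_i'$ in this support by Menger's Theorem. For $\cP_i',\cP_j'$ take $\psi=\varphi_i-\varphi_j$, and order each class by $\varphi_i$, breaking ties arbitrarily.
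\end{proof}

We say that two linkages \emph{form a $\Lambda$-web} if, after passing to large sublinkages, one of them is the set of lines of a web that is $\Lambda$-sparse to the other, with the segments of the other as crossers.

\begin{lemma}\label{lem:dense}
Let $\Lambda\ge1$ and $1/\eps\ge1$ be bounded. There is a bounded $K$ such that the following hold for large linkages $\cP,\cQ$ of size at most $w$.
\begin{enumerate}
\item[(a)] If $\cP,\cQ$ are aligned and have density greater than $\eps$, they form a $\Lambda$-web.
\item[(b)] If $|\cQ|\ge K|\cP|$, their union contains a linkage $\cP'$ with the same starts and the same ends as $\cP$, such that $\cP',\cQ$ have density at most $\eps$ or form a $\Lambda$-web.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{weight} of a vertex set is the fraction of pairs of paths that meet inside it. Weight is subadditive. Put $\eta=(\eps/8\Lambda)^2$ and $q=\lceil2\Lambda/\sqrt\eta\rceil$, so that $2q\eta<\eps$.

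We first show that $q$ common windows with weights in $[\eta/2,4\eta]$ give a $\Lambda$-web. In one window, let $\alpha$ and $\beta$ be the fractions of segments of the two linkages that meet at least an $\eta/8$ fraction of the other linkage. Then $\alpha\beta\ge\eta/2-\eta/4$, so $\alpha+\beta\ge\sqrt\eta$. Over all windows, at least a $\sqrt\eta/2$ fraction of the segments of one linkage have this property. Take it as the set of lines. The depth is at least $q\sqrt\eta/2\ge\Lambda$, and the exposures sum to at most $8\sqrt\eta\,\rho\le\rho/\Lambda$. Each crosser meets just one path of the other linkage.

(a) If every class has weight at most $\eta$, greedily group consecutive classes into $q$ windows with weights in $[\eta,2\eta]$. Otherwise, work in a class of weight greater than $\eta$. Group its vertices in their linear order, repeating the argument with $\eta$ in place of $\eps$.

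(b) Apply Lemma~\ref{lem:levels} to $\cP$, with $B$ the union of $\cQ$, to obtain $\cP'$ and $\varphi$. Within a level set of $\varphi$, a path of $\cP'$ uses only arcs of $B$, so it meets at most one path of $\cQ$. Thus level sets have weight at most $1/|\cQ|\le\eta$. If the density exceeds $\eps$, group consecutive level sets into $q$ sets with weights in $[\eta,2\eta]$. Discard the paths of $\cQ$ meeting $Z_\theta$ for any of the $q+1$ thresholds $\theta$. The $q$ sets are now windows for both linkages. With $K=2(q+1)/\eta$, their weights remain in $[\eta/2,4\eta]$.
\end{proof}

\subsection{From a web to a channel}

A network $N$ of width $a$ is a \emph{connector} if, for every set $Z$ of at most $a$ vertices, one can discard at most $|Z|$ ports so that any set of remaining inputs is linked in $N-Z$ to any equally large set of remaining outputs. In particular, a connector is well-linked.

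\begin{definition}[Channel]
An \emph{$(L,g)$-channel} consists of connectors $N_1,\dots,N_L$ of the same large width, and of a \emph{stretch} between each two consecutive connectors. A stretch is a web whose lines, called \emph{tracks}, link the outputs of one connector to the inputs of the next. Every track has at least $g$ rich segments, and the windows contain no port. The connectors and stretches are otherwise disjoint.
\end{definition}

\begin{lemma}\label{lem:channel}
Let $L,g\ge1$ be bounded. Consider a web with $\rho$ rich segments, in which some segments are \emph{forbidden}. Suppose that the number of lines plus the number of forbidden segments is at most $\rho/(32Lg)$. Then the crossers and the non-forbidden segments contain an $(L,g)$-channel with the following properties.

Its connectors and stretches occupy disjoint consecutive ranges of windows. Its tracks are subpaths of lines, and its stretches use windows and crossers of the web. The inputs of $N_1$ start distinct segments in the first window used, and the outputs of $N_L$ end distinct segments in the last.
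\end{lemma}
\begin{proof}
Number the $q$ windows in the direction of the lines. Call a segment \emph{usable} if it is rich and not forbidden. For each usable segment choose $\mu$ crossers meeting it, and call each resulting pair (line, crosser) a \emph{mark}. The number $M$ of marks satisfies $w^2/t^{O(1)}\le\mu\rho/2\le M\le t^{O(1)}w^2$. Order the marks of each crosser by its first visits to their lines.

We choose large numbers $m\ge b\ge4a$, in this order. Split the marks of each crosser into consecutive \emph{groups} of size $m$ and a remainder. Define two operations on marks.
\begin{itemize}
\item A \emph{crosser step} moves to the same position in the next group. It fails if there is no such group.
\item A \emph{line step} moves to a uniformly random mark of the $(g+1)$st next usable segment of the same line. It fails if there is no such segment, or if a forbidden segment lies on the way.
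\end{itemize}
Start at a uniformly random mark and perform $2L$ crosser steps, with a line step between each two. At every stage, each mark is reached with probability at most $1/M$.

At most $2m$ marks per crosser make a crosser step fail. So, for a suitable large $m$, some crosser step fails with probability at most $1/8$. Each line and each forbidden segment makes the line step fail for at most $g+1$ usable segments. So some line step fails with probability at most $1/4$.

For groups $\Gamma,\Gamma'$, let $F(\Gamma,\Gamma')$ be the set of lines along which a line step can go from $\Gamma$ to $\Gamma'$. A given line step goes between groups with $|F(\Gamma,\Gamma')|<b$ with probability at most $(M/m)^2\,b/(M\mu)$. Choose a large $b$ making this at most $1/(16L)$.

Call an ordered pair $(x,y)$ of lines \emph{bad} in a window if fewer than $2a$ of its crossers have a mark of $x$ before a mark of $y$. Call a group \emph{spoiled} if there are more than $b^2/100$ bad pairs from its lines to those of the next group. At most $200aqw^2/b^2$ groups are spoiled. Choose a large $a$ so that they contain at most $M/(16L)$ marks.

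With positive probability, none of these events occurs and no crosser step starts in a spoiled group. Let $V_1,\dots,V_{2L}$ be the windows of the crosser steps. We obtain sets $F_0,\dots,F_{2L}$ of $b$ lines each: $F_0$ from the first group, $F_{2L}$ from the last, and the others from the sets $F(\Gamma,\Gamma')$. At most $b^2/100$ pairs of $F_{i-1}\times F_i$ are bad in $V_i$. For $0<i<2L$, each line of $F_i$ has $g$ usable segments and no forbidden segment between $V_i$ and $V_{i+1}$.

For even $i$, choose a set $E_i\subseteq F_i$ of $a$ lines, each in at most $b/4$ bad pairs with $F_{i-1}$ and at most $b/4$ with $F_{i+1}$. For even $i<2L$, form a network from the crossers of $V_{i+1}$ and $V_{i+2}$, the segments of $E_i$ in $V_{i+1}$, the segments of $E_{i+2}$ in $V_{i+2}$, and the lines of $F_{i+1}$ from $V_{i+1}$ through $V_{i+2}$. Its inputs are the starts of the segments of $E_i$, and its outputs are the ends of those of $E_{i+2}$.

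This network is a connector. Indeed, given $Z$, discard the ports whose segments meet $Z$. Take $s\le a$ remaining inputs and $s$ remaining outputs, and delete fewer than $s$ further vertices. The segments of some chosen input line $x$ and some chosen output line $y$ are intact. At least $b/2\ge2a$ lines $z\in F_{i+1}$ have neither $(x,z)$ nor $(z,y)$ bad. Fewer than $2a$ vertices were deleted. So one such $z$ survives, as do a crosser from $x$ to $z$ and a crosser from $z$ to $y$. Menger's Theorem gives the linkage. The lines of $E_i$ between consecutive connectors form the stretches.
\end{proof}

\section{Finding a web of linear size}\label{sec:web}

Call the vertices of $T$ \emph{terminals}, and call a path with both ends in $T$ a \emph{step}. Let $h=|V(H'')|+|E(H'')|=O(t^2)$.

\begin{lemma}\label{lem:heavy}
For some large $m_0$, there are $m_0$ disjoint steps, each of which meets $m_0$ pairwise disjoint steps.
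\end{lemma}
\begin{proof}
Suppose this fails for a large power of two $m_0$, which we specify below. We run a process that \emph{discards} steps and \emph{kills} terminals. A terminal is \emph{live} if it has not been killed. A step is \emph{live} if it has not been discarded and both its ends are live. We will ensure that
\begin{equation}\label{eq:budget}
\text{no linkage contains more than $w/160$ discarded steps.}
\end{equation}

\emph{Pruning.} Regard the live steps as arcs on the live terminals. After each round of discarding, repeat the following while possible. If a nonempty set $X$ of at most $2w/3$ live terminals has fewer than $|X|/20$ out-neighbors outside $X$, or fewer than $|X|/20$ in-neighbors outside $X$, kill $X$.

We claim that at most $w/40$ terminals are ever killed for each of the two reasons. Suppose this holds before some set is killed for the first reason, and let $Y$ be the union of all sets killed for that reason, including this one. Then $|Y|\le3w/4$, and more than $w/4$ terminals remain live. So there are at least $|Y|/3$ disjoint steps from $Y$ to live terminals. Each of these that is not discarded ends at a terminal counted as an out-neighbor when its start was killed. Thus $|Y|/3\le w/160+|Y|/20$, which gives $|Y|\le w/40$. The second reason is symmetric. In particular, live steps always exist.

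\emph{Phases.} First discard every step that meets $m_0$ disjoint steps. A linkage contains fewer than $m_0$ of these. Then run phases $m=m_0/2,m_0/4,\dots,1$. During phase $m$, no live step meets $2m$ disjoint live steps. As soon as no live step meets $m$ disjoint live steps, we abandon the phase and begin the next one, keeping all discards. Phase $1$ is never abandoned, since a step meets itself.

In phase $m$ we process the vertices $v$ of $H''$ in turn. Take a live step $Q$ meeting $m$ disjoint live steps, and choose a meeting vertex on each of them. Let $r_v$ be a median of these vertices along $Q$. Then $r_v$ reaches at least $m/2$ live terminals, and is reached from at least $m/2$, by walks contained in two live steps.

Since pruning is complete, each further step enlarges these sets by a factor $21/20$ until they exceed $2w/3$. So there are sets $O_v,I_v$ of more than $2w/3$ terminals, a walk from $r_v$ to each terminal of $O_v$, and a walk from each terminal of $I_v$ to $r_v$. Each walk is contained in at most $\ell=O(\log(2w/m))$ live steps. Choosing the terminal uniformly defines the \emph{random out-walk} and the \emph{random in-walk} of $v$.

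Put $\eta=1/(12h^2\ell)$. Before processing the next vertex, discard every live step that meets one of these two random walks with probability at least $\eta$. Each walk meets at most $2m\ell$ disjoint live steps. So a linkage contains at most $4m\ell/\eta$ of the newly discarded steps. Summing over all vertices and phases, a linkage contains
\[
O\bigl(h^3m_0\log^2(2w/m_0)\bigr)
\]
discarded steps. Hence \eqref{eq:budget} holds for a suitable large $m_0$.

\emph{Routing.} Some phase processes all the vertices of $H''$. For each arc $uv$, independently choose a uniform terminal in $O_u\cap I_v$, and concatenate the two corresponding walks. As $|O_u\cap I_v|\ge w/3$, each half has at most three times the probabilities of the corresponding random walk.

Consider halves of two arcs without a common end. They belong to distinct vertices of $H''$. The half belonging to the later vertex lies in at most $\ell$ steps that survived the processing of the earlier vertex. So the two halves meet with probability at most $3\ell\eta$. The sum over all such pairs is at most $(h^2/2)\cdot4\cdot3\ell\eta=1/2$. Lemma~\ref{lem:model}(c) now gives $K_t$, a contradiction.
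\end{proof}

\begin{lemma}\label{lem:anchoredweb}
For every bounded $\Lambda$, there is a web of depth at least $\Lambda$ whose lines form an anchored linkage.
\end{lemma}
\begin{proof}
Suppose not, and put $\eps=1/(10h^2)$. Whenever Lemma~\ref{lem:dense} is applied to anchored linkages, it then yields density at most $\eps$. Let $\cQ$ be the linkage of $m_0$ steps given by Lemma~\ref{lem:heavy}.

\emph{Ears.} By Lemma~\ref{lem:anchor}(b), each $Q\in\cQ$ contains an anchored set of size $m_0/4$. Split $Q$ into three consecutive parts, each containing a third of this set. Lemma~\ref{lem:anchor}(a) gives an anchored linkage of size $m_0/24$ from the last part to the first.

Let $J(Q)$ be a minimal subpath of the middle part containing an anchored set of size $m_1=m_0/300$. It contains none of size $m_1+1$. By Lemma~\ref{lem:anchor}(b), fewer than $4(m_1+1)$ paths of the linkage meet $J(Q)$. Every other path contains an \emph{ear}: a path from a vertex of $Q$ after $J(Q)$ to a vertex of $Q$ before $J(Q)$, with interior disjoint from $Q$. Any ear forms with $Q$ a cycle containing $J(Q)$.

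If some ear is a single arc, we will use it, and the steps below concerning the ears of $Q$ are skipped. Otherwise, interiors of ears form an anchored linkage $\cE(Q)$ of a large size $n_1$. For distinct $Q,Q'\in\cQ$, take an anchored linkage $\cP(Q,Q')$ of a large size $n_2$ from $J(Q)$ to $J(Q')$. Choose these sizes so that $m_0\ge2Kn_1$ and $n_1\ge2hKn_2$, with $K$ as in Lemma~\ref{lem:dense}.

Using Lemma~\ref{lem:dense}(b), reroute $\cE(Q)$ to have density at most $\eps$ with $\cQ\setminus\{Q\}$, and reroute $\cP(Q,Q')$ to have density at most $\eps$ with $\cQ$. The paths of $\cE(Q)$ still avoid $Q$ and have the same sets of starts and ends. So they are still interiors of ears.

Assign distinct random paths $Q_v\in\cQ$ to the vertices of $H$. From $\cE_v=\cE(Q_v)$ delete the paths meeting some $Q_z$. For each arc $uv$, delete from $\cP_{uv}=\cP(Q_u,Q_v)$ the paths meeting some $Q_z$ with $z\notin\{u,v\}$. Each linkage loses an expected fraction of at most $2h\eps$. By Markov's inequality, some assignment leaves at least half of every linkage.

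\emph{Cycles.} Apply Lemma~\ref{lem:align} to the linkages $\cE_v$. They keep size at least $n_1/(2h)$, and by Lemma~\ref{lem:dense}(a) their pairwise densities are at most $\eps$. Now process the vertices $v$ in turn. Reroute every $\cP_{xy}$ by Lemma~\ref{lem:dense}(b) to have density at most $\eps$ with the current $\cE_v$. Choose a path of $\cE_v$, and delete the paths meeting it from all the $\cP_{xy}$ and from the unprocessed $\cE_z$.

While the $\cE_z$ retain half of their paths, all relevant densities are at most $4\eps$. So the path can be chosen to delete at most a $4h\eps$ fraction of each linkage. Since $4h^2\eps<1/2$, all linkages retain half of their paths to the end. The rerouting creates no intersection with any $Q_z$ or with an earlier chosen ear, because the current $\cE_v$ avoids these. We obtain disjoint cycles $C_v\supseteq J(Q_v)$ such that $\cP_{uv}$ avoids all of them except $C_u$ and $C_v$.

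\emph{Connections.} Trim each path of $\cP_{uv}$ to a path from $C_u$ to $C_v$ whose interior avoids all the cycles. If one of them is a single arc, use it. Otherwise, their interiors include a large anchored linkage. Pass to a common size and apply Lemmas~\ref{lem:align} and~\ref{lem:dense}(a) to these linkages. Their pairwise densities become at most $\eps$, so one random path from each gives disjoint paths with positive probability. Lemma~\ref{lem:model}(b), with $X_v=C_v$, gives a contradiction.
\end{proof}

\section{Closing a channel}\label{sec:close}

A \emph{loop} is a pair of large linkages of size at most $w$, with common windows, that has the following property. Any set of ends of either linkage is linked, outside the windows, to any equally large set of starts of the other.

\begin{lemma}\label{lem:loop}
For all bounded $q$ and $K$, there is a loop $(\cT,\cR)$ with $q$ windows and $|\cT|\ge K|\cR|$, such that $\cT$ is the set of lines of a web on these windows in which every segment is rich.
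\end{lemma}
\begin{proof}
Let $L=(q+2)(2q+2)+2$. Lemmas~\ref{lem:anchoredweb} and~\ref{lem:channel} give an $(L,1)$-channel $\Sigma$, say of width $a$ and richness threshold $\mu$. Fix a full linkage in each connector, so that the tracks become $a$ paths through all of $\Sigma$.

The starts of these tracks lie on distinct lines of an anchored linkage, and so do their ends. By Lemma~\ref{lem:anchor}, there are $a/8$ disjoint paths in $D$ from ends to starts of tracks. Choose a large integer
\[
r\le\min\{a/(256L),\ \mu/(4L),\ a/(2K)\}.
\]
Send $8r/a$ units of flow along each of these paths, and apply Lemma~\ref{lem:levels} with $B=\Sigma$.

Let $\tau_j$ be the $(r+1)$st smallest value of $\varphi$ on the inputs of $N_j$. At most $r$ inputs of $N_j$ have $\varphi<\tau_j$. At most $r$ outputs have $\varphi>\tau_j$, since otherwise $r+1$ disjoint paths of $N_j$ would meet $Z_{\tau_j}$. Let $Z$ be the union of the sets $Z_\theta$, for $\theta$ equal to or just below some $\tau_j$. Then $|Z|\le2rL$.

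Call a track \emph{good} if it avoids $Z$, contains none of these exceptional ports, and contains no port that $N_1$ or $N_L$ discards for $Z$. All but at most $8rL$ tracks are good. On a good track, $\varphi\ge\tau_j$ up to its input of $N_j$, and $\varphi\le\tau_j$ from its output of $N_j$ onwards. In particular, $\tau_1\ge\dots\ge\tau_L$. Let $\cT$ consist of the good tracks, restricted to run from the outputs of $N_1$ to the inputs of $N_L$.

Delete the crossers that meet $Z$ or meet no good track. Trim the others so that both their ends lie on good tracks. Those between $N_j$ and $N_{j+1}$ then lie in $\{\tau_{j+1}\le\varphi\le\tau_j\}$, and each good track meets at least $\mu/2$ of them.

Our acyclic flow is a convex combination of linkages of size $r$ in its support. Each of its sources and sinks is an end of the random linkage with probability $8r/a$. So in one of these linkages at least $r/2$ paths have both ends on good tracks. Let $\cR$ consist of these paths.

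Among $\tau_2,\dots,\tau_{L-1}$ there are $2q+2$ distinct values or $q+2$ consecutive equal values.

In the first case, let $v_0>\dots>v_{2q+1}$ be the greatest distinct values. Put $W_i=\{v_{2i+1}<\varphi\le v_{2i-1}\}$ for $1\le i\le q$. These are windows for $\cT$ and $\cR$. The window $W_i$ contains the crossers of the stretch on which $\tau_j$ drops from $v_{2i-1}$ to $v_{2i}$. A path of $N_L-Z$ starting at an input on a good track stays in $\{\varphi\le\tau_{L-1}\}$. A path of $N_1-Z$ ending at an output on a good track stays in $\{\varphi\ge\tau_2\}$. So these two connectors provide the required linkages outside the windows.

In the second case, let $\tau_j=\tau$ for $j_0\le j\le j_0+q+1$. For $j_0\le j<j_0+q$, take as a window the vertices with $\varphi=\tau$ in $N_{j+1}$ or in the stretch before it, excluding those of $N_j$. This window contains the corresponding parts of the good tracks, and the retained crossers of the stretch. A path of $\cR$ meets $\{\varphi=\tau\}$ in one subpath, all of whose arcs belong to $\Sigma$. So it visits these sets consecutively and in order. The connectors $N_1$ and $N_L$ avoid them, as required.
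\end{proof}

\begin{lemma}\label{lem:sparse}
For every bounded $\Lambda\ge1$, there is a loop in which one linkage is the set of lines of a web that is $\Lambda$-sparse to the other.
\end{lemma}
\begin{proof}
Put $q=8\Lambda^2$. Take the loop of Lemma~\ref{lem:loop}, with $K$ given by Lemma~\ref{lem:dense} for density $1/q$. In each window visited by more than $|\cR|/q$ paths of $\cR$, apply Lemma~\ref{lem:dense}(b) to reroute the segments of $\cR$ with respect to those of $\cT$. This preserves the loop. If a $\Lambda$-web appears, extend its two linkages to the full paths containing them. With the windows of that web, they form the required loop. So we may assume that in every window at most a $1/q$ fraction of the pairs in $\cT\times\cR$ meet.

Put $\eps=1/(2\Lambda)$. Call a crosser \emph{long} if it meets at least an $\eps$ fraction of $\cT$ or of $\cR$, and replace each long crosser by its shortest long prefix. Now every crosser meets at most a $1/\Lambda$ fraction of each linkage.

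If a window has fewer than $\mu/2$ long crossers, every segment of $\cT$ there still meets $\mu/2$ crossers. Otherwise, at least $\mu/4$ crossers each meet an $\eps$ fraction of the same linkage. Then at least an $\eps/2$ fraction of its segments in this window meet $\eps\mu/8$ crossers.

Use $\eps\mu/8$ as the richness threshold. One of the two linkages, say $\cP$, has $\rho\ge(q/2)(\eps/2)|\cP|=\Lambda|\cP|$ rich segments. The exposures of its segments to the other linkage sum to at most $|\cP|\le\rho/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:closed}
For all bounded $L$ and $g$, there are an $(L,g)$-channel $\Sigma$, a large linkage $\cR$, and a linkage $\mathcal O$ of size $t$ from outputs of $N_L$ to inputs of $N_1$ that is internally disjoint from $\Sigma$. Moreover, the windows of all the stretches are pairwise disjoint, and each such window $W$ satisfies the following.
\begin{enumerate}
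\item[(i)] $W$ meets $\Sigma$ only in its own segments and crossers. Each path of $\cR$ meets $W$ in a subpath, possibly empty, that avoids $\mathcal O$.
\item[(ii)] Each track segment in $W$ meets at most $|\cR|/(7t)$ paths of $\cR$.
\item[(iii)] Given $n$ outputs of $N_L$, $n$ inputs of $N_1$, and $n$ paths of $\cR$, there are $n$ walks of congestion five matching these outputs to these inputs and meeting $W$ only on the given paths.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sparse} with $\Lambda=2000tLg$, and let $\cR^+$ be the linkage that is not the set of lines. Choose a random set $\cR_0$ of $5t$ of its paths. Delete the crossers meeting $\cR_0$, and forbid the segments that meet $\cR_0$ or have exposure above $1/(8t)$.

The expected number of forbidden segments is at most $13t\rho/\Lambda$. The expected number of rich segments that lose more than half of their crossers is at most $10t\rho/\Lambda$. So for some $\cR_0$, Lemma~\ref{lem:channel} applies with threshold $\mu/2$. It gives a channel $\Sigma$ avoiding $\cR_0$. Put $\cR=\cR^+\setminus\cR_0$. This gives (ii).

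For (iii), follow the lines from the given outputs to their ends, link to the given paths outside the windows, and follow those paths. Then link to the starts of the appropriate lines, and follow these to the given inputs. Apart from the given paths, these five linkages meet the windows occupied by $\Sigma$ only in the given ports. Applying the same construction to $\cR_0$ and using Menger's Theorem gives $\mathcal O$, and (i) follows.
\end{proof}

\section{Switches and ordered rings}\label{sec:switch}

Put $s=2t$, $g=10^5s^2$, and $L=2t^3+1$. Fix $\Sigma$, $\cR$, and $\mathcal O$ as in Lemma~\ref{lem:closed}.

\subsection{Bringing two tracks together}

We use two elementary observations.

\smallskip\noindent(O1) Among $n\ge2/\gamma$ subsets of density at least $\gamma$ in a finite set, two have an intersection of density at least $\gamma^2/2$. Indeed, by Cauchy--Schwarz, the densities of the intersections over ordered pairs of distinct indices sum to at least $(n\gamma)^2-n\gamma$.

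\smallskip\noindent(O2) Let $X$ and $Y$ each consist of two track segments in one window. Suppose that for all $x\in X$ and $y\in Y$, two distinct crossers contain subpaths from $x$ to $y$. Then the starts of $X$ are linked to the ends of $Y$ within these segments and subpaths, since no single vertex separates them.

\begin{lemma}\label{lem:tree}
Every stretch has a set $S$ of $s$ tracks and a tree on $S$ with the following property. For each edge $xy$ of the tree, there are a window $W$, a large set $F$ of tracks, and two tracks $d_1,d_2$ such that the following objects exist in the stretch and avoid the tracks of $S\setminus\{x,y\}$.
\begin{enumerate}
\item[(i)] For all distinct $u,v\in F$, a linkage from the starts of $x,y$ to the starts of the segments of $u,v$ in $W$, which otherwise lies before $W$.
\item[(ii)] For all distinct $u,v\in F$, a linkage from the ends of these segments to the ends of $d_1,d_2$, which otherwise lies after $W$.
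\item[(iii)] Subpaths of distinct crossers of $W$ such that each track of $F$ meets a large number of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep only a large set of tracks having the same first rich window and the same last rich window, and ignore all other tracks. For each kept track, choose $g-2$ further rich windows, its \emph{middle} windows. In each of its middle windows and in the last window, choose $\mu$ crossers meeting it.

By averaging, there are large $n_1,a_1$ such that $n_1$ crossers of the first window each meet at least $a_1$ tracks. Truncate them to meet exactly $a_1$. Choose one of them, $Q$, uniformly at random, and let $A$ be its set of tracks. Independently, form $S_0$ by selecting each track with probability $p=4s/a_1$. Put $S_1=S_0\cap A$ and $m=a_1/(10^4s^2)$.

For $x\in A$, let $U(x)$ be the set of the first $m$ distinct tracks other than $x$ that $Q$ meets after its first visit to $x$, if there are that many. We need three further definitions.
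\begin{itemize}
\item For $x,y\in S_0$, one of the $n_1$ crossers \emph{carries} $(y,x,u)$ if it has a subpath from $y$ through $x$ to $u$ that avoids $S_0\setminus\{x,y\}$.
\item For $u\in A$ and a crosser chosen for $u$ in a middle window, follow the crosser from its first visit to $u$ until it has met $m$ tracks of $A$ or it ends. This subpath is a \emph{piece} of $u$. It is \emph{full} if it meets $m$ tracks of $A$, and \emph{final} otherwise.
\item For any track $v$ and a crosser chosen for $v$ in the last window, follow the crosser from its first visit to $v$ until it has met $m'$ other tracks. This \emph{tail} of $v$ \emph{fails} if the crosser ends first or if the tail meets $S_0\setminus\{v\}$.
\end{itemize}
Let $f$ be a large lower bound, independent of $m'$, for the size of the set $F_0$ constructed below. For a suitable large $m'$, the following hold simultaneously with positive probability.
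\begin{enumerate}
\item[(1)] $|S_1|\ge s$.
\item[(2)] For all $x\in S_1$, the set $U(x)$ exists and avoids $S_0$.
\item[(3)] Fewer than $m/2$ triples are carried by $Q$ and by no other crosser.
\item[(4)] For all $x\in S_1$, at most $1/16$ of the pieces of tracks in $U(x)$ meet $S_1\setminus\{x\}$.
\item[(5)] At most $f\mu/10$ tails fail.
\end{enumerate}
Indeed, (1) fails with probability at most $4/(9s)$ by Chebyshev's inequality. Condition (2) fails with probability at most $(1+4s)pm<0.01$, and (4) with probability at most $4s\cdot16pm<0.03$. For (3), there are at most $|S_0|^2w$ triples, so the expected number carried only by $Q$ is at most $\mathbb E|S_0|^2\,w/n_1$, which is bounded. For (5), each crosser ends too early for at most $m'$ tails, and every other tail fails with probability at most $pm'$. So $m'$ can be chosen to make the expected number of failures at most $f\mu/100$. Markov's inequality bounds the failure probabilities of (3) and (5) by $0.1$ each.

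Fix such an outcome. Let $S$ consist of the first $s$ tracks of $S_1$ visited by $Q$. Join each $x\in S$, except the first, to the last track $y\in S$ visited before the first visit to $x$. This defines a tree. Fix such an edge, and call a piece \emph{free} if it avoids $S_1\setminus\{x\}$.

By (2), $Q$ carries $(y,x,u)$ for all $u\in U(x)$. By (3) and (4), there is $Y\subseteq U(x)$ with $|Y|\ge m/4$ such that each $u\in Y$ has two properties: two crossers carry $(y,x,u)$, and $u$ has at least $\mu/2$ free pieces in each of at least half of its middle windows. By (O2), the tracks $x,y$ can be linked to any two tracks of $Y$ in the first window.

\emph{Case 1: at least half of the tracks in $Y$ have $\mu/4$ free final pieces in some window.} For a large set $F_0$ of them this is the same window $W$. Final pieces are suffixes of crossers. Keeping the longest free final piece of each crosser gives (iii), and (i) also holds for $F_0$.

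\emph{Case 2: otherwise.} Then at least $m/8$ tracks $u\in Y$ have $\mu/4$ free full pieces in each of at least $(g-2)/2$ windows $j$. Put $\gamma=m/(2a_1)$. Let $A_j(u)$ be the set of tracks of $A$ that meet at least a $\gamma$ fraction of these pieces. Counting incidences gives $|A_j(u)|\ge\gamma a_1$.

Since $(g-2)/2\ge2/\gamma$, (O1) gives windows $j<j'$ such that $B(u)=A_j(u)\cap A_{j'}(u)$ has density at least $\gamma^2/2$ in $A$. A large number of tracks $u$ have the same pair $j,j'$. By (O1) again, two of them, $u_1$ and $u_2$, have a large intersection $F_0=B(u_1)\cap B(u_2)$. We can link $x,y$ to $u_1,u_2$ in the first window and then, by (O2), to any two tracks of $F_0$ in window $j$. So (i) holds with $W$ the window $j'$, and the free full pieces of $u_1$ there give (iii).

In both cases, (5) shows that at least half of the tracks $v\in F_0$ have $\mu/2$ tails that do not fail. For each such $v$, at least $m'-2w/\mu\ge m'/2$ tracks outside $S_0$ meet two of these tails. By averaging over pairs of tracks, two tracks $d_1,d_2$ have this property for all $v$ in a large set $F\subseteq F_0$. Now (O2) gives (ii).
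\end{proof}

\subsection{A switch or an ordered ring}

A \emph{switch} for an edge $xy$ of the tree consists of two linkages from the starts of $x,y$ to the ends of the same two tracks, with opposite pairings. Both must avoid the tracks of $S\setminus\{x,y\}$. They may use the stretch and the subpaths of $\cR$ in its windows.

\begin{lemma}\label{lem:flat}
If some edge of the tree of some stretch has no switch, then $D$ contains an ordered ring of large width.
\end{lemma}
\begin{proof}
Take $W,F,d_1,d_2$ for this edge $xy$, and identify the tracks of $F$ with their segments in $W$. Let $G$ be the union of these segments, the subpaths of Lemma~\ref{lem:tree}(iii), and those subpaths $R\cap W$ with $R\in\cR$ that avoid $S$.

For each pair $u,v\in F$, fix linkages as in Lemma~\ref{lem:tree}(i) and (ii). Write $u\to v$ if the first of them takes $x$ to $u$. This defines a tournament on $F$. As there is no switch, we may assume that all complete linkages take $x$ to $d_1$. Following the segments $u,v$ themselves shows that, if $u\to v$, the second linkage takes $u$ to $d_1$. Consequently,
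\begin{itemize}
\item[$(*)$] if $G$ has disjoint paths from the start of $u$ to the end of $u'$ and from the start of $v$ to the end of $v'$, then $u\to v$ if and only if $u'\to v'$.
\end{itemize}

Call distinct $u,v\in F$ \emph{twins} if, for every other $z\in F$, we have $u\to z$ exactly when $v\to z$. Suppose $G$ has a path from $u$ to $v$ whose interior avoids $F$. Applying $(*)$ to its extension along $u$ and $v$ and to each other segment shows that $u,v$ are twins.

If $v,z$ are distinct twins of $u$ and $u\to v$, then $z\to v$, and hence $z\to u$. The same holds with all arrows reversed. So in the subdigraph of the tournament formed by the twin pairs, all in-degrees and out-degrees are at most one. Along a path $u_1\to u_2\to\cdots$ of twins, induction gives $u_i\to u_j$ for all $i<j$. Hence $F$ is partitioned into transitively ordered sequences, and a walk in $G$ can pass from one segment of $F$ only to an adjacent segment of the same sequence.

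By Lemma~\ref{lem:tree}(iii) and averaging, a large number of the crosser subpaths each meet a large interval of one sequence. Cut the sequences into blocks of half that length. Each such subpath traverses a whole block in one of the two directions, and the number of whole blocks is bounded. So, for some large $\sigma$, there are $2\sigma+1$ consecutive segments traversed by $\sigma$ disjoint paths in the same direction. Number these segments $z_1,\dots,z_{2\sigma+1}$ in that direction.

Let $M_1$ consist of $z_1,\dots,z_\sigma$ and the $\sigma$ paths, trimmed to minimal subpaths from $z_1$ to $z_\sigma$. Define $M_2$ in the same way from $z_{\sigma+2},\dots,z_{2\sigma+1}$. Neither meets $z_{\sigma+1}$. Within $M_i$, each vertex is reached from a segment and reaches a segment. So any path of $G$ that meets both $M_1$ and $M_2$ must meet $z_{\sigma+1}$.

By Lemma~\ref{lem:closed}(ii), at least half of the paths of $\cR$ avoid $S$ and $z_{\sigma+1}$ inside $W$. Hence a quarter of $\cR$ avoids one of $M_1,M_2$, which we call $M$. With the starts and ends of its segments as ports, $M$ is an ordered network by $(*)$.

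Let $\cP$ be the middle third of the segments of $M$. By Menger's Theorem, $M$ has a linkage $\cQ$ from the first third of its inputs to the last third of its outputs: after deleting fewer than $\sigma/3$ vertices, a segment in each of these thirds and a traversing path remain intact. Align $\cP$ and $\cQ$ by Lemma~\ref{lem:align}. The resulting linkages have density one, since $M$ is ordered. Lemmas~\ref{lem:dense}(a) and~\ref{lem:channel} give a $(3,1)$-channel inside $M$. Extend its first inputs and last outputs along their lines to ports of $M$. These extensions are disjoint and meet the channel only at its ports.

Extend these ports further along fixed disjoint paths through $\Sigma$, and apply Lemma~\ref{lem:closed}(iii) to the paths of $\cR$ avoiding $M$. This gives a large number of walks of constant congestion, from the chosen outputs of $M$ to the chosen inputs, that meet $M$ only at their ends. They contain a large return linkage.

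Restrict the outer ports to the ends of this linkage, restrict each of the two stretches to equally many tracks, and absorb the tracks and extensions into the three connectors. Number the ports by transporting the order of the inputs of $M$ along one fixed full linkage. Two disjoint paths in any of the three networks extend along this linkage to disjoint paths through $M$. So all three networks are ordered.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:ring}]
By Proposition~\ref{prop:dtw}, it suffices to find an ordered ring of large width. If there is none, then by Lemma~\ref{lem:flat} every tree edge in every stretch has a switch. We show that this produces $K_t$.

We grow $2t$ disjoint paths, called \emph{wires}, through the channel. The $t$ \emph{out-wires} start at the ends of $\mathcal O$, and the $t$ \emph{in-wires} start at other inputs of $N_1$. Each connector takes the wires to the set $S$ of the next stretch. For any partition of the wires into two nonempty sets, some tree edge joins the two sets. So we can pass through the stretch using a switch between two wires from different sets, while the other wires follow their tracks.

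Fix an out-wire $i$ and an in-wire $j$. Start with $I=\{i\}$. In each successive stretch, use a switch between a wire of $I$ and a wire outside $I$, provisionally take one of its two linkages, and add the new wire to $I$. By induction, changing these choices can bring the start of $i$ to the current end of any wire in $I$, without affecting the wires outside $I$. Within $2t$ stretches, the new wire is $j$. Fix the earlier choices so that this last switch is between $i$ and $j$, and use one of its linkages. The other linkage contains a path from wire $i$ to wire $j$ whose interior avoids all wires.

Do this for all $t^2$ pairs, in disjoint ranges of stretches. Finally, use $N_L$ to link the in-wires to the starts of $\mathcal O$, and end the out-wires before $N_L$. Each in-wire, followed by a path of $\mathcal O$ and an out-wire, is now a single path. By Lemma~\ref{lem:closed}(i), the switches of different stretches avoid each other and $\mathcal O$. Lemma~\ref{lem:model}(a) gives $K_t$, a contradiction.
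\end{proof}

\section{Brambles and cylindrical grids}\label{sec:grids}

In an ordered well-linked network, take a linkage from the upper half of the inputs to the lower half of the outputs, and a linkage from the lower half of the inputs to the upper half of the outputs. They need not use all these ports. Call the paths of the first \emph{rows} $P_0,P_1,\dots$, in increasing order of their ports. Call those of the second \emph{columns} $Q_0,Q_1,\dots$, in decreasing order of their ports. We have:
\begin{itemize}
\item[$(**)$] each column meets $P_0$ before any other row, its last visit to a row is to the last row, and the indices of the rows at consecutive visits differ by at most one. The same holds with rows and columns exchanged.
\end{itemize}
Indeed, any violation gives a path from an input below some row to an output above it, or conversely, that avoids this row. The same applies to columns.

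\subsection{Finding a bramble}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:ring}]
After increasing $c$, take an ordered ring of width $4n$, with $2n$ rows and $2n$ columns in $N_2$. Using $N_3$, half of the return linkage, and $N_1$, link the ends of the columns to the starts of the rows. Call a column, its linking path, and the resulting row a \emph{unit}.

Call the first $n$ rows and the first $n$ columns \emph{early}, and the others \emph{late}. There are as many units of type (early, early) as (late, late), and as many of type (early, late) as (late, early). So the units can be paired so that each pair contains an early and a late row and an early and a late column.

For each pair, take the strong component of its union that contains the two linking paths. It contains the late row up to its first visit to the late column, and the early column from its first visit to the early row. By $(**)$, the first visit of the late row of one pair to the early column of another lies in both components. The $n$ components have congestion two.
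\end{proof}

\subsection{Finding a cylindrical grid}

\begin{lemma}\label{lem:acyclic}
There is a constant $c_0$ such that every ordered well-linked network of width at least $c_0d^2$ contains disjoint input--output paths $Z_1,\dots,Z_d$, with monotone port order, and $d$ further disjoint paths with the following property. Each of the latter meets $Z_1,\dots,Z_d$ in this order, in one subpath each, and they appear in the same order on every $Z_i$.
\end{lemma}
\begin{proof}
Put $p=6d$ and $b=61p$. By Lemma~\ref{lem:align}, we may take $bd+1$ rows and $bd+1$ columns that are aligned, say by $\psi$. The \emph{row order} of their vertices lists the classes by increasing $\psi$, and the \emph{column order} lists them by decreasing $\psi$. Both use the given order within each class. Rows follow the row order, and columns follow the column order.

For $0\le\alpha<b$, \emph{row band} $\alpha$ consists of $P_{\alpha d},\dots,P_{(\alpha+1)d}$. A \emph{traversal} of it is a subpath of a column joining its two extreme rows, in either direction. Column bands and their traversals are defined symmetrically.

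\emph{Claim.} Some row band has $p$ traversals lying in disjoint intervals of the row order, or the symmetric statement holds for some column band.

Suppose not. For a row band, greedily cut off minimal intervals of the row order containing a traversal, and separate the last vertex of each. This gives fewer than $2p$ intervals, none containing a traversal. Split each into at most three \emph{slots}, so that a slot is either a union of whole classes or an interval within one class. A subpath of a row or column with both ends in one slot lies entirely in that slot. So the ends of each traversal lie in different slots. Define the slots of each column band in the same way, using the column order.

Let $v(i,j)$ be the first vertex of $P_i$ on $Q_j$. For row band $\alpha$ and column band $\beta$, consider the four \emph{corners} $v(i,j)$ with $i\in\{\alpha d,(\alpha+1)d\}$ and $j\in\{\beta d,(\beta+1)d\}$. By $(**)$, the vertices $v(i,j)$ appear on $P_i$ in order of $j$. So for fixed $\alpha$ and all but at most $12p$ values of $\beta$, corners on the same row lie in the same slot of the row band.

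We need a similar statement for columns. The vertex $v(i,j)$ lies in the last class in which $Q_j$ meets $P_i$, and it is the first visit of $Q_j$ to $P_i$ within that class. By $(**)$, the last visits of $Q_j$ to the rows occur in order of $i$, and every subpath of $Q_j$ meets an interval of rows. Hence, for any prefix of $Q_j$, the indices $i$ with $v(i,j)$ in that prefix form at most two intervals: one from the classes already completed, and one from the current class. So each slot boundary separates at most four consecutive pairs $v(\alpha d,j),v((\alpha+1)d,j)$. For fixed $\beta$ and all but at most $48p$ values of $\alpha$, corners on the same column therefore lie in the same slot of the column band.

As $60pb<b^2$, some pair $(\alpha,\beta)$ has both properties. Two distinct slots of the row band split its corners by rows, and two distinct slots of the column band split them by columns. Name the corners $A,B,C,E$ so that the first split is $\{A,B\},\{C,E\}$, the second is $\{A,C\},\{B,E\}$, and
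\[
\psi(A),\psi(B)\le\psi(C),\psi(E),\qquad \psi(A),\psi(C)\le\psi(B),\psi(E).
\]
Then $B$ and $C$ lie in the same class, but in different slots of both bands. So all four slots are intervals of this class, on which the two orders agree. Four linearly ordered vertices have only one split into a first pair and a last pair. This contradiction proves the claim.

By symmetry, suppose a row band has $p$ such traversals. Keep $3d$ with the same direction, and number them $1,\dots,3d$ in the row order. Let $Z_1,\dots,Z_d$ be consecutive rows of the band, listed in that direction. By $(**)$, each traversal contains a path from $Z_i$ to $Z_{i+1}$ whose interior avoids all rows. For $1\le j\le d$, take this path from traversal $2j+i$, for each $i<d$, and join consecutive ones along the rows. These are the required $d$ paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}(a) and (b)]
Apply Theorem~\ref{thm:ring}, and then Lemma~\ref{lem:acyclic} to $N_2$, with $d=5k$ for (a) and $d=5k^2$ for (b). After butterfly contractions we have a square grid with arcs $(x,y)\to(x+1,y)$ and $(x,y)\to(x,y+1)$, whose rows extend to ports of $N_2$.

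For $1\le i\le2k$, let \emph{staircase} $i$ follow row $i$ to column $3k+1-i$, then this column to row $3k+i$, and then that row. These staircases are disjoint. Columns $1,\dots,k$ contain $k$ paths crossing staircases $1,\dots,k$ in increasing order. Later along the staircases, rows $2k+1,\dots,3k$ contain $k$ paths crossing them in decreasing order. These $2k$ paths are disjoint and avoid the other staircases. For (b), repeat the turn $k$ times, translated by $(3k,3k)$ each time, and use one path of each direction per turn.

By the Erd\H{o}s--Szekeres theorem, some $2k$ return paths all preserve the order of the ports, or all reverse it. Link them to the staircases through $N_1$ and $N_3$, which are ordered. In the first case each staircase closes into its own cycle. In the second, staircases $i$ and $2k+1-i$ close into one cycle. Either way, staircases $1,\dots,k$ lie on disjoint cycles. With the $2k$ crossing paths, these give the required grid.
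\end{proof}

\subsection{The lower bound}

The construction resembles the cross-row grid of~\cite{GKKK}, with each cross replaced by the reversal of $k$ paths.

\begin{proof}[Proof of Theorem~\ref{thm:grid}(c)]
Put $n=k^2$. Let $\Gamma$ be the $n\times n$ grid with arcs pointing right and up. Attach a new input to the start of each row and a new output to the end of each column. Number the inputs from top to bottom and the outputs from left to right. By planarity, $\Gamma$ is an ordered network. Split $\{1,\dots,n\}$ into $k$ consecutive \emph{blocks} of size $k$, and let $\pi$ reverse each block. Obtain $D$ by adding a \emph{return arc} from output $i$ to input $\pi(i)$, for each $i$.

If $|Z|<n/2$, then for some $i$ the set $Z$ avoids column $i$, row $\pi(i)$, and their ports. The return arcs of all such $i$ lie in one strong component of $D-Z$. These components form a haven, so $\dtw(D)\ge n/2-1$.

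Call an input--output path of $\Gamma$ a \emph{lap}. A family of disjoint cycles uses equally many inputs and outputs in each block, and its laps preserve the order. So each cycle of the family stays in one block. If the family uses $p$ laps in a block, then the $r$th and the $(p+1-r)$th form a cycle. The region strictly between these two laps, together with its return arcs, is separated from the rest of $D$ by that cycle, even in the underlying graph.

We use the standard description of a butterfly minor by disjoint branch sets, each an in-tree and an out-tree with a common root~\cite{AKKW}. Cycles and paths of the minor lift into the branch sets of their vertices.

Suppose $D$ has either cylindrical grid of order $m$ as a butterfly minor, with lifted cycles $C_1,\dots,C_m$. After deleting $C_i$, the cycles before it lie in one weak component, and so do the cycles after it. If a block contains at least two of the cycles, the region enclosed by its outermost one therefore contains $C_1$ or $C_m$. So there are at most two such blocks, each with at most $k$ cycles. Hence $m\le3k$.

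Now suppose $D$ has $K_8$ as a butterfly minor. Lifting four disjoint cycles of length two gives four disjoint cycles in $D$. Any two of them are joined by two disjoint paths, one in each direction, that avoid the other two cycles. In particular, none of the four cycles separates two others. By the preceding description, they lie in four distinct blocks $b_1<b_2<b_3<b_4$.

A lap of the second cycle splits $\Gamma$ into two sides, and only return arcs of block $b_2$ join these sides. The same holds for the third cycle and block $b_3$. So the path from the first cycle to the fourth uses a return arc of $b_2$ and later one of $b_3$. It therefore contains a lap from a block at most $b_2$ to a block greater than $b_2$. Symmetrically, the path from the fourth cycle to the first contains a lap from a block greater than $b_2$ to a block at most $b_2$. These two laps meet because $\Gamma$ is ordered, a contradiction.
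\end{proof}

\section{Concluding remarks}\label{sec:conc}

In digraphs excluding a butterfly minor, ordered rings and brambles of congestion two witness directed tree-width up to a constant factor. Cylindrical grids do not, and the example above shows why: the return linkage can be far from monotone without creating a large complete minor. Ordered rings thus seem the more natural objects on which to base a Bidimensionality theory for these classes.

Taking $t=2k^2$ in Theorem~\ref{thm:grid} gives another proof of the polynomial Directed Grid Theorem of~\cite{CILNS,LPZ}. We have not optimized the exponent of $t$, and we claim no improvement for general digraphs, where the optimal exponent remains open. We have also not analyzed the running time of our constructions.

Finally, for the alternating grid and fixed $t\ge8$, the right bound lies between $k^2$ and $k^4$. By Theorem~\ref{thm:ring}, any better bound on the width of an ordered ring that forces this grid would carry over, with only a constant loss, to every proper class closed under butterfly minors.

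\end{document}
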